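\documentclass[journal,12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Bsf}{{\mathsf B}}
\newcommand{\Ksf}{{\mathsf K}}
\newcommand{\Msf}{{\mathsf M}}
\newcommand{\Nsf}{{\mathsf N}}
\newcommand{\Rsf}{{\mathsf R}}
\newcommand{\qsf}{{\mathsf q}}
\newcommand{\dv}{{\mathbf d}}
\newcommand{\ev}{{\mathbf e}}
\newcommand{\pv}{{\mathbf p}}
\newcommand{\yv}{{\mathbf y}}
\newcommand{\Dm}{{\mathbb D}}
\newcommand{\Pm}{{\mathbb P}}
\newcommand{\Fq}{{\mathbb F}_{\qsf}}
\newcommand{\Renv}{\overline{\Rsf}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Load-Memory Tradeoff of Cache-Aided Scalar Linear Function Retrieval}
\author{Claude}
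\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In coded caching, a server exploits the content stored by its users to serve many of them with each transmission. Wan, Sun, Ji, Tuninetti, and Caire showed that users who demand linear combinations of the files, over any finite field, can be served with the load known for single-file demands, with the rank of the demand matrix in place of the number of distinct requests. The difficult step is to show that certain multicast messages need not be sent. The existing arguments sort the subfiles into hierarchies and track the signs of minors of varying sizes. This paper replaces that step by a single chain of three equalities, which uses only that a determinant is multilinear and alternating. The decoding coefficients are the maximal minors of a matrix that lists linear relations among the demands. The proof covers all finite fields and all demand matrices at once, with no induction and no case analysis.
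\end{abstract}

\begin{IEEEkeywords}
Coded caching; scalar linear function retrieval; uncoded cache placement; determinants.
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

In the shared-link caching model of Maddah-Ali and Niesen (MAN)~\cite{MAN}, a server holds $\Nsf$ files and broadcasts to $\Ksf$ users, whose caches are filled before the demands are known. The MAN scheme sends one multicast message for every group of $t+1$ users, where $t$ is determined by the cache size. Yu, Maddah-Ali, and Avestimehr (YMA)~\cite{YMA} found that some of these messages are redundant when requests are repeated. Dropping them gives the best worst-case load for uncoded cache placement~\cite{WTP,YMA}, and coded placement can improve on it only by a bounded factor~\cite{YMAgap}.

Wan, Sun, Ji, Tuninetti, and Caire~\cite{WSJTC} proved that the YMA load remains achievable when each user demands a {\it scalar linear function} of the files. On the binary field they use a parity count. On a general field they attach alternating signs to the terms of each message, an idea from the private computation scheme of Sun and Jafar~\cite{SunJafar}. They then verify a reconstruction formula for the omitted messages, which takes three appendices~\cite[Appendices B--D]{WSJTC}. This verification was later used in multi-message private computation~\cite{Gholami}. The work closest to ours is by Ma and Tuninetti~\cite{MaTuninetti}, who studied which encoding coefficients make such a reconstruction possible. Their analysis gives a second derivation, through a recursion based on Cramer's rule and the Laplace expansion. We know of no simpler proof in the literature.

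This paper asks how little is needed to prove the theorem of~\cite{WSJTC}. The theorem is theirs and so, up to signs, is the code. Our contribution is the proof that the code can be decoded.
\begin{itemize}
\item {\it One identity for all fields.} Write any $t+1$ linear relations among the demands as the rows of a matrix. We show that the multicast messages, weighted by the maximal minors of this matrix, sum to zero (Lemma~\ref{lem:key}). The proof is one displayed computation, and it treats all users alike.
\item {\it Explicit decoding.} Each omitted message is obtained from this identity by choosing the relations that express the demands of its $t+1$ users in a fixed basis. This proves the achievability theorem of~\cite{WSJTC} in full, without relying on any result from the caching literature.
\end{itemize}

\subsection{Paper Organization}
Section~\ref{sec:model} gives the model and describes the earlier proofs. Section~\ref{sec:main} states the results. Section~\ref{sec:scheme} contains an example and then the whole achievability proof. Section~\ref{sec:conclusion} concludes. The Appendix derives optimality from the known converse arguments.

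\subsection{Notation Convention}
We write $[n]=\{1,\ldots,n\}$ and $[0:n]=\{0,\ldots,n\}$, and set $\binom{a}{b}=0$ for $a<b$. The field with $\qsf$ elements is $\Fq$, and $\ev_k$ is the $k$-th unit vector of $\Fq^{\Ksf}$. The letters $\Tc$ and $\Sc$ always denote subsets of $[\Ksf]$ of sizes $t$ and $t+1$, respectively. For a matrix $\Pm$ with columns $\pv_1,\ldots,\pv_{\Ksf}$, the matrix $\Pm_{\Sc}$ consists of the columns indexed by $\Sc$, in increasing order, and likewise for $\Pm_{\Tc}$.

\section{System Model and Related Results}
\label{sec:model}

\subsection{System Model}
We consider the $(\Ksf,\Nsf,\Msf,\qsf)$ problem of~\cite{WSJTC}, where $\qsf$ is a prime power and $\Msf\in[0,\Nsf]$. The files $F_1,\ldots,F_{\Nsf}$ are independent and uniform on $\Fq^{\Bsf}$.

{\it Cache Placement Phase.} User $k\in[\Ksf]$ stores a function $Z_k$ of the files, consisting of at most $\Msf\Bsf$ symbols. The placement is {\it uncoded} if every $Z_k$ is a fixed selection of file symbols.

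{\it Delivery Phase.} User $k$ announces a row vector $\yv_k=(y_{k,1},\ldots,y_{k,\Nsf})\in\Fq^{\Nsf}$. These rows form the demand matrix $\Dm\in\Fq^{\Ksf\times\Nsf}$. The server broadcasts a function $X$ of $\Dm$ and the files. The {\it load} is the number of symbols in $X$ divided by $\Bsf$.

{\it Decoding.} From $(\Dm,Z_k,X)$, user $k$ must compute $\sum_{i\in[\Nsf]}y_{k,i}F_i$ without error.

{\it Objective.} The worst-case load of a scheme is its largest load over all $\Dm$. Its infimum over all schemes and file lengths is $\Rsf^{\star}$. The infimum over schemes with uncoded placement is $\Rsf^{\star}_{\rm u}$.

\subsection{Review of the Proofs in~\cite{WSJTC} and~\cite{MaTuninetti}}
\label{sub:review}
Both proofs choose {\it leaders}, that is, users whose demands form a basis of the row space of $\Dm$. Only the messages for groups that contain a leader are sent. Every other message must be shown to be a linear combination of these. In both proofs the coefficients are built from minors of the matrix that expresses the non-leaders' demands in the leaders' basis. The size of a minor is the number of leaders in the corresponding group.

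In~\cite{WSJTC}, the minors are expanded as sums over permutations, and the coefficient of each subfile is computed in one of three cases. Two of the cases require a pairing of monomials, each followed by its own computation of permutation signs.

In~\cite{MaTuninetti}, the desired combination is regrouped by subfile index, as it will be here. The resulting equations are split into two types and into hierarchies according to the number of leaders. They are then solved one hierarchy after another.

\section{Main Results and Discussion}
\label{sec:main}

Section~\ref{sub:general} gives a new proof of the following theorem.

\begin{thm}[Achievability, {\cite[Theorem 1]{WSJTC}}]
\label{thm:ach}
Consider the $(\Ksf,\Nsf,\Msf,\qsf)$ problem with $\Msf=\Nsf t/\Ksf$ and $t\in[0:\Ksf]$. There is an uncoded placement under which every demand matrix $\Dm$ can be served with load
\begin{align}
\Rsf(\Dm)=\frac{\binom{\Ksf}{t+1}-\binom{\Ksf-r}{t+1}}{\binom{\Ksf}{t}},
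\label{eq:load}
\end{align}
where $r$ is the rank of $\Dm$ over $\Fq$. This load is largest for $r=\min\{\Nsf,\Ksf\}$.
\end{thm}

\begin{rem}[High-level idea of the proof]
We work with the {\it relations} among the demands, that is, with a matrix $\Pm$ such that $\Pm\Dm=0$. If $\Pm$ has $t+1$ rows, then each group of $t+1$ users selects a square submatrix, and we weight the message for that group by the determinant of this submatrix. All these determinants have the same size. By linearity, the terms with a given subfile index merge into one determinant, whose first column vanishes because $\Pm\Dm=0$. Leaders play no role in this cancellation, so the cases and hierarchies of Section~\ref{sub:review} do not arise.
\end{rem}

Let $c_t$ be the value of~\eqref{eq:load} for $r=\min\{\Nsf,\Ksf\}$, and let $\Renv(\Msf)$ be the lower convex envelope of the points $(\Nsf t/\Ksf,c_t)$, $t\in[0:\Ksf]$. As in~\cite{WSJTC}, optimality follows by combining Theorem~\ref{thm:ach} with the converse bounds for single-file demands. The details are in the Appendix.

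\begin{thm}[Optimality, cf.\ {\cite[Theorem 2]{WSJTC}}]
\label{thm:opt}
For the $(\Ksf,\Nsf,\Msf,\qsf)$ problem, $\Rsf^{\star}_{\rm u}=\Renv(\Msf)$. Moreover, $\Renv(\Msf)\leq 2.00884\,\Rsf^{\star}$ for all parameters, and $\Renv(\Msf)\leq 2\,\Rsf^{\star}$ if $\Nsf\geq\Ksf(\Ksf+1)/2$.
\end{thm}

\begin{rem}[The factor of $2$]
The gap is stated in~\cite{WSJTC} as a factor of $2$. It is obtained there by citing~\cite{YMAgap}, whose title rounds the constant in the same way. Theorem~\ref{thm:opt} gives the constants that~\cite{YMAgap} proves. We do not claim the exact constant $2$ for all parameters.
\end{rem}

\section{Achievable Scheme in Theorem~\ref{thm:ach} for Every Prime Power $\qsf$}
\label{sec:scheme}

We begin with a small case for illustration. The general proof does not depend on it.

\subsection{Example}
Let $\Ksf=4$, $\Nsf=2$, and $t=1$. Each file $F_i$ is cut into four parts $F_{i,1},\ldots,F_{i,4}$, and user $j$ stores $F_{1,j}$ and $F_{2,j}$. Suppose that the four users demand
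\[
F_1,\qquad F_2,\qquad aF_1+bF_2,\qquad cF_1+dF_2,
\]
and let $B_{k,j}$ be the $j$-th part of the function demanded by user $k$.

{\it Encoding.} For $j<k$, let $W_{jk}=B_{j,k}-B_{k,j}$. Each of the users $j$ and $k$ knows one of these two terms and wants the other.

{\it Delivery.} The server sends all of these messages except $W_{34}$.

{\it Decoding.} The rows of
\[
\Pm=\begin{bmatrix}-a&-b&1&0\\-c&-d&0&1\end{bmatrix}
\]
are relations among the four demands. Weighting $W_{jk}$ by the minor on columns $j$ and $k$ gives
\[
(ad-bc)W_{12}+cW_{13}-aW_{14}+dW_{23}-bW_{24}+W_{34}=0.
\]
For instance, the fourth parts of the files contribute $-aB_{1,4}-bB_{2,4}+B_{3,4}=0$, and the first parts contribute $-(ad-bc)B_{2,1}-cB_{3,1}+aB_{4,1}=0$. Every user can therefore compute $W_{34}$.

{\it Performance.} Five messages of $\Bsf/4$ symbols are sent, so the load is $5/4$, as in~\eqref{eq:load}.

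\subsection{General Description}
\label{sub:general}

{\it Placement.} We use the MAN placement~\cite{MAN}. Take $\Bsf=\binom{\Ksf}{t}$; for a multiple of this length, repeat the scheme. Label the symbols of $F_i$ as $F_{i,\Tc}$, one for each $t$-subset $\Tc$ of $[\Ksf]$. User $k$ stores all $F_{i,\Tc}$ with $k\in\Tc$, which is a fraction $t/\Ksf$ of the library. It wants the symbols
\[
B_{k,\Tc}=\sum_{i\in[\Nsf]}y_{k,i}F_{i,\Tc}\quad\text{for all }\Tc.
\]
Note that every user in $\Tc$ can compute $B_{j,\Tc}$, for every $j$, from its cache.

{\it Encoding.} Let $\sigma(k,\Sc)$ be the number of elements of $\Sc$ that are smaller than $k$. For each $(t+1)$-subset $\Sc$ of $[\Ksf]$, define
\begin{align}
W_{\Sc}=\sum_{k\in\Sc}(-1)^{\sigma(k,\Sc)}B_{k,\Sc\setminus\{k\}}.
\label{eq:msg}
\end{align}

{\it Delivery.} Let $\Lc$ be a set of $r$ users whose demands form a basis of the row space of $\Dm$, say the lexicographically first such set. The server sends the messages $W_{\Sc}$ with $\Sc\cap\Lc\neq\emptyset$.

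{\it Decoding.} The users first compute the remaining messages by means of the following identity.

\begin{lem}
\label{lem:key}
If $\Pm\in\Fq^{(t+1)\times\Ksf}$ satisfies $\Pm\Dm=0$, then $\sum_{\Sc}\det(\Pm_{\Sc})\,W_{\Sc}=0$.
\end{lem}

\begin{proof}
For $k\in\Sc$, moving the column $\pv_k$ to the front of $\Pm_{\Sc}$ takes $\sigma(k,\Sc)$ swaps. Hence $(-1)^{\sigma(k,\Sc)}\det(\Pm_{\Sc})=\det[\pv_k,\Pm_{\Tc}]$, where $\Tc=\Sc\setminus\{k\}$, and so
\begin{align*}
\sum_{\Sc}\det(\Pm_{\Sc})\,W_{\Sc}
=\sum_{\Tc}\sum_{k\notin\Tc}B_{k,\Tc}\det[\pv_k,\Pm_{\Tc}]
=\sum_{\Tc}\det\Big[\sum_{k\in[\Ksf]}B_{k,\Tc}\,\pv_k,\ \Pm_{\Tc}\Big]
=0.
\end{align*}
The second equality is linearity in the first column. The added terms, those with $k\in\Tc$, have a repeated column and thus vanish. The third equality holds because $\sum_{k}B_{k,\Tc}\,\pv_k=\Pm\Dm\,(F_{1,\Tc},\ldots,F_{\Nsf,\Tc})^{\top}=0$.
\end{proof}

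Let $\Ac$ be a set of $t+1$ users disjoint from $\Lc$. For each $a\in\Ac$, write $\yv_a=\sum_{\ell\in\Lc}x_{a,\ell}\,\yv_{\ell}$. Let $\Pm$ have the rows
\[
\ev_a-\sum_{\ell\in\Lc}x_{a,\ell}\,\ev_{\ell},\qquad a\in\Ac,
\]
in increasing order of $a$. Then $\Pm\Dm=0$, and $\Pm_{\Ac}$ is the identity matrix. Any other $\Sc$ disjoint from $\Lc$ contains a user outside $\Ac\cup\Lc$, whose column in $\Pm$ is zero. Lemma~\ref{lem:key} therefore reads
\begin{align}
W_{\Ac}=-\sum_{\Sc:\,\Sc\cap\Lc\neq\emptyset}\det(\Pm_{\Sc})\,W_{\Sc}.
\label{eq:rebuild}
\end{align}
The coefficients depend only on $\Dm$, so every user knows all the messages in~\eqref{eq:msg}.

Now user $k$ obtains each $B_{k,\Tc}$. If $k\in\Tc$, it uses its cache. If $k\notin\Tc$, then $W_{\Tc\cup\{k\}}$ is $\pm B_{k,\Tc}$ plus terms whose index sets contain $k$, and the user computes and subtracts these terms.

{\it Performance.} Of the $\binom{\Ksf}{t+1}$ messages, each one symbol long, exactly $\binom{\Ksf-r}{t+1}$ are omitted. This gives the load~\eqref{eq:load}. It is nondecreasing in $r$, and the largest possible rank is $\min\{\Nsf,\Ksf\}$. Theorem~\ref{thm:ach} is proved. \hfill$\square$

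\medskip
The next two remarks relate the proof to earlier work and are not needed for it.

\begin{rem}[Relation to the code of~\cite{WSJTC}]
In~\cite{WSJTC} the signs alternate separately among the leaders and among the non-leaders of $\Sc$. That code is equivalent to~\eqref{eq:msg}. To see this, number the leaders first. Multiply each $F_{i,\Tc}$ by $(-1)^{g(g+1)/2}$ with $g=|\Tc\cap\Lc|$, encode by~\eqref{eq:msg}, and multiply $W_{\Sc}$ by $(-1)^{h(h-1)/2}$ with $h=|\Sc\cap\Lc|$. The $j$-th leader of $\Sc$ then has the sign $(-1)^{h(h-1)+j-1}=(-1)^{j-1}$, and the $j$-th non-leader has the sign $(-1)^{h^2+h+j-1}=(-1)^{j-1}$. These are the signs of~\cite{WSJTC}. Thus~\eqref{eq:rebuild} also proves that the original code can be decoded.
\end{rem}

\begin{rem}[Relation to exterior algebra]
Lemma~\ref{lem:key} is a coordinate form of a classical fact. Let $\dv_i$ be the $i$-th column of $\Dm$, and let $\ev_{\Tc}$ be the wedge product of the $\ev_k$, $k\in\Tc$, in increasing order. Then~\eqref{eq:msg} says that
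\[
\sum_{\Sc}W_{\Sc}\,\ev_{\Sc}=\sum_{i\in[\Nsf]}\dv_i\wedge\sum_{\Tc}F_{i,\Tc}\,\ev_{\Tc}.
\]
If a linear map annihilates every $\dv_i$, then its $(t+1)$-th exterior power annihilates this sum. Exterior algebra has been used before in the design of regenerating codes; see~\cite{DLW}.
\end{rem}

\section{Conclusions}
\label{sec:conclusion}
We gave a short proof of the achievability theorem for cache-aided scalar linear function retrieval. Any $t+1$ relations among the demands yield, through their maximal minors, a relation among the multicast messages, and these relations recover every omitted message. The proof also explains the alternating signs in the encoder: they are the signs that a determinant acquires when a column is moved to the front.

\appendix[Proof of Theorem~\ref{thm:opt}]
The arguments in this appendix are known, and are included to cover every alphabet $\Fq$. The function $\Renv$ is piecewise linear, convex, nonnegative, and zero at $\Nsf$. Hence it is continuous and nonincreasing. Theorem~\ref{thm:ach} and memory sharing give $\Rsf^{\star}_{\rm u}\leq\Renv(\Msf)$.

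{\it Uncoded placement.} We follow~\cite{WTP,YMA}. Fix a scheme with uncoded placement and worst-case load $\Rsf$, and let $n=\min\{\Nsf,\Ksf\}$. Let distinct users $k_1,\ldots,k_n$ demand distinct files $F_{i_1},\ldots,F_{i_n}$, the other demands being arbitrary. Mark a symbol of $F_{i_j}$ if none of $k_1,\ldots,k_j$ stores it. Every marked symbol stored by $k_j$ lies in one of $F_{i_1},\ldots,F_{i_{j-1}}$. So, given $X$ and all unmarked symbols of the library, we can run the decoders of $k_1,\ldots,k_n$ in turn and recover all marked symbols. It follows that at most $\Rsf\Bsf$ symbols are marked.

Choose the lists of users and of files independently and uniformly at random. A symbol stored by exactly $s$ users is marked with probability
\[
\frac{1}{\Nsf}\sum_{j=1}^{n}\frac{\binom{\Ksf-j}{s}}{\binom{\Ksf}{s}}=\frac{c_s}{\Nsf},
\]
where the equality is by Pascal's rule. Thus $\Rsf$ is at least the average of $c_s$ over the $\Nsf\Bsf$ symbols of the library. We have $c_s\geq\Renv(\Nsf s/\Ksf)$, and the cache constraint bounds the average of $\Nsf s/\Ksf$ by $\Msf$. Jensen's inequality and monotonicity give $\Rsf\geq\Renv(\Msf)$.

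{\it Arbitrary placement.} We use~\cite[Theorem 1]{YMAgap}: for binary files, single-file demands, and arbitrary placement, the optimal worst-case load in the limit of long files is at least $\Renv(\Msf)/2.00884$, and it is at least $\Renv(\Msf)/2$ if $\Nsf\geq\Ksf(\Ksf+1)/2$.

The case $\Msf=\Nsf$ is trivial, so let $\Msf<\Nsf$. Take any scheme for our problem with memory $\Msf$ and worst-case load $\Rsf$. For every $\epsilon>0$ and all sufficiently long binary files, it yields a single-file retrieval scheme with memory $\Msf+\epsilon$ and load $\Rsf+\epsilon$. Indeed, write the files in base $\qsf$, run copies of the scheme with unit demand vectors, and write the caches and the broadcast in base $2$. Applying the cited bounds and letting $\epsilon\to0$ completes the proof. \hfill$\square$

\end{document}
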